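\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\one{\mathbf{1}}
\newcommand\pa{\operatorname{par}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ncc}[theorem]{Nodal Count Condition}

\title{Extremal Average Nodal Count on Every Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a generic real symmetric matrix supported on a connected graph with $n$ vertices and first Betti number $\beta$, Alon and Urschel proved that the average nodal surplus lies in $[\beta/n,\beta-\beta/n]$. They found, for each $n$ and $\beta$, a special graph on which both ends are attained. We ask how close to $0$ and $\beta$ the average can come when the graph is prescribed. We prove that \emph{every} graph supports a matrix with average surplus
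\[O\left(\log(1+\beta)+\min\{n,\beta\}^2/n\right),\]
and that this order is optimal for all $n$ and $\beta$. In particular, the Alon--Urschel bound $\beta/n$ is sharp up to a constant factor on every dense graph. We also strengthen that bound, using the distance between the cuts and the spanning trees of the graph. For $G(n,p)$ with $p\ge 2\log n/n$, the least average surplus turns out to have order $n$, whereas $\beta/n$ has order $pn$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Throughout, $G=(V,E)$ is a simple connected graph on $n\ge2$ vertices, and $\beta=|E|-n+1$ is its first Betti number. A real symmetric matrix indexed by $V$ is \emph{supported on $G$} if its non-zero off-diagonal entries occur only at edges, and \emph{strictly supported on $G$} if they occur exactly at the edges. We work under the standing hypothesis of Alon and Urschel \cite{AU}, which is generic among matrices supported on $G$.

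\begin{ncc}[NCC]\label{ncc}
The matrix $A$ is strictly supported on $G$, has distinct eigenvalues $\lambda_1<\dots<\lambda_n$, and its eigenvectors $\varphi_1,\dots,\varphi_n$ have no zero entry.
\end{ncc}

The \emph{nodal edges}, the \emph{nodal count} and the \emph{nodal surplus} of $\varphi_k$ are
\[N_k=\{ij\in E: A_{ij}\varphi_k(i)\varphi_k(j)>0\},\qquad \nu_k=|N_k|,\qquad \sigma_k=\nu_k-(k-1).\]
Our subject is the least average surplus that a given graph allows,
\[\mu(G)=\min\Big\{\frac1n\sum_{k=1}^n\sigma_k \;:\; A\text{ satisfies (NCC) on }G\Big\}.\]
Passing from $A$ to $-A$ replaces $\sigma_k$ by $\beta-\sigma_{n+1-k}$. Hence the largest average surplus on $G$ is $\beta-\mu(G)$, and $\mu(G)\le\beta/2$.

On a tree every surplus vanishes, by a theorem of Fiedler \cite{F}. In general $0\le\sigma_k\le\beta$, by Berkolaiko \cite{B08,B13}, and Band \cite{Band} showed that $\mu(G)>0$ as soon as $G$ has a cycle. Randomizing the signs of the entries produces a mean surplus of $\beta/2$ \cite{AG}. Alon and Urschel \cite{AU} discovered that a fixed matrix can behave very differently. Their main theorem states that
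\begin{equation}\label{eq:AU}
\mu(G)\ge\beta/n,
\end{equation}
and that for each $n$ and $\beta$ equality holds for a particular graph, a nearly complete graph with a path attached. Later work has given an exact formula \cite{BBG} and refined bounds \cite{Lin} for the nodal count of a single eigenvector. To our knowledge, no upper bound on $\mu(G)$ better than $\beta/2$ was available for general graphs. It thus remained possible that averages far from $\beta/2$ are a feature of a few special graphs.

We prove that they occur on \emph{every} graph of large average degree, and we find the optimal bound for all $n$ and $\beta$. Put
\[\Phi(n,\beta)=\log(1+\beta)+\frac{\min\{n,\beta\}^2}{n}.\]

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ such that the following holds. Every simple connected graph $G$ with $n$ vertices and first Betti number $\beta$ has
\[\mu(G)\le C\,\Phi(n,\beta).\]
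However many edges $G$ has, it supports a matrix satisfying Nodal Count Condition \ref{ncc} with
\begin{equation}\label{eq:linear}
\frac1n\sum_{k=1}^n\nu_k\le 21000\,n.
\end{equation}
Conversely, for every $n$ and $0\le\beta\le\binom{n-1}2$ there is such a graph with $\mu(G)\ge c\,\Phi(n,\beta)$.
\end{theorem}

\begin{remark}[tightness on all dense graphs]
If $\beta\ge\alpha n^2$, then \eqref{eq:AU} and \eqref{eq:linear} give
\[\frac\beta n\le\mu(G)\le\frac{21000}{\alpha}\cdot\frac\beta n,\]
with no assumption on the structure of $G$. For general $n$ and $\beta$, the theorem of \cite{AU} identifies the minimum of $\mu(G)$ over all graphs, and Theorem \ref{thm:main} identifies the order of the maximum.
\end{remark}

Our second result improves \eqref{eq:AU} itself, and shows that a typical graph is near the maximum. For $X\subseteq V$, let $\delta(X)$ be the set of edges with exactly one end in $X$.

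\begin{definition}
The \emph{cut--tree distance} $\tau(G)$ is the minimum of $|\delta(X)\,\triangle\, E(T)|$ over all $X\subseteq V$ and all spanning trees $T$ of $G$.
\end{definition}

\begin{theorem}\label{thm:lower}
If $A$ satisfies Nodal Count Condition \ref{ncc} on $G$, then
\[\frac{\max\{\beta,\tau(G)^2/4\}}n\le\frac1n\sum_{k=1}^n\sigma_k\le\beta-\frac{\max\{\beta,\tau(G)^2/4\}}n.\]
If $2\log n/n\le p\le1$, then with probability tending to one the random graph $G=G(n,p)$ satisfies
\[n/20\le\mu(G)\le21000\,n.\]
\end{theorem}

We prove the upper bounds of Theorem \ref{thm:main} in Section \ref{sec:upper}. Theorem \ref{thm:lower} and the converse part of Theorem \ref{thm:main} are proved in Section \ref{sec:lower}.

\subsection*{Discussion: methods and sources}
Most of the work goes into \eqref{eq:linear}. As in the constructions of \cite{AU}, we enlarge a matrix through weak couplings. The new ingredient is a way of attaching a vertex by two nearly cancelling entries of opposite signs, so that it copies the sign of one neighbor in every existing eigenvector (Lemma \ref{lem:two}). We then order the vertices of an arbitrary graph so that this operation is available often enough. Both signs are needed: for matrices with non-positive off-diagonal entries, \eqref{eq:linear} is false (Example \ref{ex:signs}). A purely combinatorial precedent for \eqref{eq:linear} is the theorem of Elkin, Liebchen and Rizzi \cite{ELR} that some spanning tree has fundamental cycles of total length $O(n^2)$.

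For $\beta\le n$ we use low-stretch spanning trees, with the optimal bound from the recent preprint \cite{Haj}. This is the only use of that preprint. The published bound of Abraham and Neiman \cite{AN} gives the same conclusion when $\beta\ge\sqrt n\log n$, and otherwise loses at most a factor of order $\log\log(16+\beta)$. We have not tried to optimize constants, and we do not determine the sharp ones.

\section{Preliminary Results: attaching vertices, nodal edges, and spanning trees}

\subsection{Attaching a vertex by one edge}
Let $U\subseteq V$, let $L$ be supported on the induced graph $G[U]$, and let $M$ be a positive diagonal matrix. We call $(L,M)$ \emph{admissible on $U$} if the problem $Lg=\lambda Mg$ has simple eigenvalues $0=\lambda_1<\dots<\lambda_{|U|}$, with nowhere-zero eigenvectors $g_1,\dots,g_{|U|}$ and $g_1$ constant. The entries and eigenvectors of $M^{-1/2}LM^{-1/2}$ have the same signs as those of the pair. Simple spectrum and non-vanishing are open conditions, which gives the following.

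\begin{remark}\label{rem:fill}
Let $(L,M)$ be admissible on $V$. Insert sufficiently small negative entries in $M^{-1/2}LM^{-1/2}$ at the edges where it vanishes. The resulting matrix satisfies (NCC), and its $k$th eigenvector has the signs of $g_k$.
\end{remark}

Write $e_v$ for the coordinate vectors, and extend vectors and matrices by zero when a vertex is added. For $f,f'\perp\one$, let $R_L(f,f')=\langle f,L^+f'\rangle$, where $L^+$ is the pseudo-inverse. Suppose that $L$ is positive semi-definite on $\R^U$ with kernel $\R\one$. Let $L'=L+wqq^T$ on $U\cup\{u\}$, where $w>0$, $q\perp\one$ and $q(u)=1$. For $f,f'\in\R^U$ orthogonal to $\one$ and real $\alpha,\alpha'$,
\begin{equation}\label{eq:R}
R_{L'}(f+\alpha q,f'+\alpha'q)=R_L(f,f')+\alpha\alpha'/w.
\end{equation}
Indeed, the vector $g$ determined by $g|_U=L^+f'$ and $\langle q,g\rangle=\alpha'/w$ solves $L'g=f'+\alpha'q$.

\begin{definition}
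A set $\mathcal D$ of ordered pairs of distinct vertices of $U$ is \emph{compatible} with an admissible pair $(L,M)$ if
\begin{enumerate}[(a)]
\item $g(h)/g(a)<1$ for all $(a,h)\in\mathcal D$ and all non-constant eigenvectors $g$, and
\item $R_L(e_a-e_h,e_{a'}-e_{h'})>0$ for all $(a,h),(a',h')\in\mathcal D$.
\end{enumerate}
\end{definition}

In the next two lemmas, an \emph{extension} of $(L,M)$ is an admissible pair $(L',M')$ on one more vertex, with the same off-diagonal entries on $U$. Its eigenvectors are denoted by $g_k'$. Sign patterns are compared up to a global sign.

\begin{lemma}\label{lem:one}
Let $(L,M)$ be admissible on $U$, let $u\notin U$ be adjacent to $p\in U$, and let $1\le j\le|U|$. There is an extension to $U\cup\{u\}$ whose only new non-zero off-diagonal entry is $L'_{up}<0$, such that:
\begin{enumerate}
\item for $k\le j$, $g'_k$ has the signs of $g_k$ on $U$ and does not change sign on $up$;
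\item for $k\ge j$, $g'_{k+1}$ has the signs of $g_k$ on $U$ and changes sign on $up$;
\item if $j=1$, then $\{(a,u):a\in U\}$ is compatible with the extension.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z>\lambda_j$ close to $\lambda_j$, and then let $\epsilon\downarrow0$ in
\[L'=L+\epsilon z(e_u-e_p)(e_u-e_p)^T,\qquad M'=M\oplus(\epsilon).\]
The matrix $L'$ is positive semi-definite with $L'\one=0$, and $M'^{-1/2}L'M'^{-1/2}$ tends to $M^{-1/2}LM^{-1/2}\oplus(z)$. So the new eigenvalues are simple and tend to the old ones and to $z$. The eigenvalue equations are equivalent to
\[(z-\lambda)g(u)=zg(p),\qquad (L-\lambda M)g|_U=\epsilon\lambda g(u)e_p.\]
If $\lambda\to\lambda_k$, we may assume $g|_U\to g_k$, and then $g(u)\to zg_k(p)/(z-\lambda_k)$. This gives (1), and (2) for $k>j$. If $\lambda\to z$, the second equation shows that $g(u)\ne0$. Taking $g(u)=1$ and the $g_k$ to be $M$-orthonormal, we get
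\[\epsilon^{-1}g|_U\longrightarrow z\sum_k\frac{g_k(p)}{\lambda_k-z}\,g_k.\]
For $z$ close enough to $\lambda_j$, the limit has the signs of $-g_j(p)g_j$. In particular it is negative at $p$, which gives (2) for $k=j$.

Now let $j=1$. Choose $z$ so small that $z|g_k(p)|/(\lambda_k-z)<\min_v|g_k(v)|$ for all $k\ge2$. Then (a) holds for $g'_3,g'_4,\dots$, and it holds for $g_2'$ because the ratios are negative. Finally, \eqref{eq:R} gives
\[R_{L'}(e_a-e_u,e_{a'}-e_u)=R_L(e_a-e_p,e_{a'}-e_p)+(\epsilon z)^{-1},\]
which is positive for small $\epsilon$.
\end{proof}

\subsection{Attaching a vertex by two edges}
For $j=1$, Lemma \ref{lem:one} creates an eigenvector of constant sign on $U$, at the price of a new sign change in every higher eigenvector. A second edge removes that price.

\begin{lemma}\label{lem:two}
Let $\mathcal D$ be compatible with an admissible pair $(L,M)$ on $U$. Let $(a,h)\in\mathcal D$, and let $x\notin U$ be adjacent to $a$ and $h$. There is an extension to $U\cup\{x\}$ whose only new non-zero off-diagonal entries are $L'_{xa}>0>L'_{xh}$, such that:
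\begin{enumerate}
\item $g_2'$ is positive on $U$ and negative at $x$;
\item for $k\ge2$, $g'_{k+1}$ has the signs of $g_k$ on $U$ and does not change sign on $xa$;
\item $\mathcal D\cup\{(v,x):v\in U\}$ is compatible with the extension.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon\downarrow0$, and put $w=\epsilon^{3/2}$, $b=e_a-e_h$, $M'=M\oplus(1)$ and
\[L'=L-\epsilon(e_x-e_a)(e_x-e_a)^T+(\epsilon+w)(e_x-e_h)(e_x-e_h)^T.\]
Then $L'\one=0$ and $L'=L+O(\epsilon)$. The eigenvalue equations at $x$ and on $U$ are
\begin{align}
\lambda g(x)&=\epsilon\langle b,g\rangle+w\big(g(x)-g(h)\big),\label{eq:x}\\
Lg|_U&=\lambda Mg|_U-\epsilon\big(g(x)-g(a)\big)e_a+(\epsilon+w)\big(g(x)-g(h)\big)e_h.\label{eq:U}
\end{align}
For each $k\ge2$ there is a simple eigenvalue tending to $\lambda_k$, with eigenvector $g\to(g_k,0)$. By \eqref{eq:x},
\[\epsilon^{-1}g(x)\to\big(g_k(a)-g_k(h)\big)/\lambda_k,\]
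and by (a) this limit has the sign of $g_k(a)$. These eigenvectors satisfy (a) for the pairs of $\mathcal D$ by continuity, and for the new pairs because $g(x)\to0$.

The other two eigenvalues are $O(\epsilon)$, and their spectral subspace tends to the span of $\one_U$ and $e_x$. This subspace contains the eigenvector $\one$, and hence also an eigenvector $g$ that is $M'$-orthogonal to $\one$. With $m=\operatorname{tr}M$, we may assume $g\to(\one_U,-m)$. Let $\lambda$ be its eigenvalue. By \eqref{eq:U}, $Lg|_U=O(\epsilon)$, so $\langle b,g\rangle=O(\epsilon)$. Since $\epsilon^2=o(w)$, equation \eqref{eq:x} yields
\[\lambda=\big(1+1/m+o(1)\big)w>0.\]
Thus $(L',M')$ is admissible, $g=g_2'$, and (1) and (2) hold. Moreover $\lambda=o(\epsilon)$, so \eqref{eq:U} becomes $Lg|_U=\epsilon(m+1)b+o(\epsilon)$. For $(a',h')\in\mathcal D$ and $b'=e_{a'}-e_{h'}$, condition (b) now gives
\[g(a')-g(h')=\epsilon(m+1)R_L(b',b)+o(\epsilon)>0.\]
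So $g_2'$ satisfies (a) on $\mathcal D$. It satisfies (a) on the new pairs by (1).

To check (b), complete the square:
\[L'=\tilde L+wqq^T,\qquad \tilde L=L-(\epsilon+\epsilon^{1/2})bb^T,\qquad q=e_x-e_h+\epsilon^{-1/2}b.\]
For small $\epsilon$, the matrix $\tilde L$ is positive semi-definite with kernel $\R\one$, and $R_{\tilde L}\to R_L$. We have $e_v-e_x=(e_v-e_h+\epsilon^{-1/2}b)-q$. If $b',b''$ come from pairs of $\mathcal D$ and $v,v'\in U$, then \eqref{eq:R} gives
\begin{align*}
R_{L'}(b',b'')&=R_L(b',b'')+o(1),\\
R_{L'}(e_v-e_x,b')&=\epsilon^{-1/2}\big(R_L(b,b')+o(1)\big),\\
R_{L'}(e_v-e_x,e_{v'}-e_x)&=\epsilon^{-3/2}+O(\epsilon^{-1}).
\end{align*}
All three are positive for small $\epsilon$.
\end{proof}

\subsection{Nodal edges and the magnetic Hessian}
The next lemma is the discrete Courant theorem for $-A$; see \cite{DGLS} and, for entries of both signs, \cite[Theorem 3.1]{Lin}.

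\begin{lemma}\label{lem:courant}
If $A$ satisfies Nodal Count Condition \ref{ncc}, then the graph $(V,N_k)$ has at most $n-k+1$ components.
\end{lemma}

\begin{proof}
If $f$ is constant on each component, the entrywise product $f\varphi_k$ satisfies
\[\langle f\varphi_k,(A-\lambda_k)f\varphi_k\rangle=-\sum_{ij\in E}A_{ij}\varphi_k(i)\varphi_k(j)\big(f(i)-f(j)\big)^2\ge0.\]
A subspace on which this form is non-negative has dimension at most $n-k+1$.
\end{proof}

Fix a spanning tree and orient the $\beta$ remaining edges. For $\theta\in\R^\beta$, let $A_\theta$ be the Hermitian matrix obtained by multiplying the entry of the $s$th oriented edge by $e^{i\theta_s}$, and the transposed entry by $e^{-i\theta_s}$.

\begin{theorem}[Berkolaiko \cite{B13}, Colin de Verdi\`ere \cite{CdV}]\label{thm:mag}
If $A$ satisfies Nodal Count Condition \ref{ncc}, then $0$ is a critical point of $\theta\mapsto\lambda_k(A_\theta)$. The Hessian $H_k$ at that point is invertible and has exactly $\sigma_k$ negative eigenvalues.
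\end{theorem}

\subsection{Low-stretch spanning trees}
Let $d_T$ denote distance in a tree $T$. The main theorem of \cite{Haj} provides a random spanning tree in which each edge has logarithmic expected stretch. Summing over the edges gives the form that we need.

\begin{theorem}[Hajiaghayi \cite{Haj}]\label{thm:stretch}
There is an absolute constant $C_0$ such that every simple connected graph $H$ with at least two vertices has a spanning tree $T$ with
\[\sum_{uv\in E(H)}d_T(u,v)\le C_0|E(H)|\log|V(H)|.\]
\end{theorem}

The same statement with an additional factor of order $\log\log|V(H)|$ is proved in \cite{AN}.

\section{Small Average Nodal Count on Every Graph}\label{sec:upper}

Subsection \ref{sub:schedule} turns \eqref{eq:linear} into a problem about ordering the vertices, which is solved in Subsection \ref{sub:linear}. Subsection \ref{sub:tree} treats the range $\beta\le n$.

\subsection{From vertex orders to sign patterns}\label{sub:schedule}

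\begin{definition}
A \emph{schedule} is a linear order $\prec$ on $V$, with first vertex $r$, together with the following data. Each $v\ne r$ has a \emph{parent} $\pa(v)\prec v$, which is a neighbor of $v$. The set $V\setminus\{r\}$ is partitioned into \emph{seeds} $S$, \emph{triggers} $J$ and \emph{followers} $F$. Each follower $x$ has a neighbor $h\in J\cup F$, its \emph{helper}, such that $\pa(x)\prec h\prec x$ and every vertex strictly between $h$ and $x$ is a follower.
\end{definition}

The parent edges form a spanning tree $T$ rooted at $r$. The predecessor of a follower lies in $J\cup F$. Hence each maximal block of consecutive followers comes directly after a trigger, and each of its helpers is that trigger or lies in the block.

\begin{proposition}\label{prop:schedule}
For every schedule and every function $\ell:V\to\R$, there is a matrix satisfying Nodal Count Condition \ref{ncc} that is positive on at most $n$ edges and has the following property. Its eigenvectors can be labelled as $(\psi_v)_{v\in V}$ so that the sets
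\[C_v=\{u\ne r:\psi_v(u)\psi_v(\pa(u))<0\}\]
satisfy $C_r=\emptyset$ and
\[C_v\subseteq\begin{cases}J\cup\{v\}&\text{if }v\in J\cup F,\\ J\cup\{u\in S:\ell(u)\le\ell(v)\}&\text{if }v\in S.\end{cases}\]
\end{proposition}

\begin{proof}
Start from $L=(0)$, $M=(1)$ on $\{r\}$, and add the vertices in order. The added vertex labels $g'_{j+1}$ when we use Lemma \ref{lem:one}, and $g'_2$ when we use Lemma \ref{lem:two}. The other eigenvectors keep their labels. Along with the stated inclusions, we maintain the following order of labels from the bottom of the spectrum: first $r$, then the vertices of $J\cup F$ from latest to earliest, then the seeds by non-decreasing $\ell$.

A trigger $y$ is attached to its parent by Lemma \ref{lem:one} with $j=1$. Then $C_y=\{y\}$, the set $C_r$ stays empty, and the other sets gain only $y$. The pairs $(a,y)$ with $a\prec y$ form a compatible set.

Let $x$ be a follower in the block after $y$, and suppose inductively that the pairs $(a,h)$ with $a\prec h$ and $y\preceq h\prec x$ form a compatible set. The parent and helper of $x$ are such a pair, so Lemma \ref{lem:two} applies. It gives $C_x=\{x\}$, leaves the other sets unchanged, and provides the compatible set needed for the next follower.

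A seed $u$ is attached to its parent by Lemma \ref{lem:one}, where $j$ is the last index whose label $v$ is not a seed with $\ell(v)>\ell(u)$. This label is not a follower, because the earliest vertex of $J\cup F$ is a trigger. Hence $C_u=C_v\cup\{u\}$ satisfies the required inclusion. The only old sets that gain $u$ belong to seeds $v'$ with $\ell(v')>\ell(u)$.

Each follower creates one positive edge, and no other vertex creates any. Remark \ref{rem:fill} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: a linear bound for all graphs}\label{sub:linear}
For $d\in\{1,8,8^2,\dots\}$, let $V_d$ be the $d$-core of $G$, that is, the largest vertex set in which every vertex has at least $d$ neighbors. The \emph{level} $\ell(v)$ is the largest such $d$ with $v\in V_d$. The level of an edge is $\ell(uv)=\min\{\ell(u),\ell(v)\}$. A vertex of level $d$ has at least $d$ neighbors of level at least $d$.

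One can pass from $V_d$ to $V_{8d}$ by deleting vertices one at a time, each having fewer than $8d$ remaining neighbors. So at most $8d\,|V_d\setminus V_{8d}|$ edges have level $d$, and therefore
\begin{equation}\label{eq:levels}
\sum_{e\in E}\frac1{\ell(e)}\le8n,\qquad\sum_{v\in V}\frac{\deg v}{\ell(v)}\le16n.
\end{equation}
Our aim is a schedule for which, apart from $O(n)$ edges, only $O(n/\ell(e))$ eigenvectors change sign on $e$.

We place the vertices in rounds. A placed vertex is \emph{good} if it is not a trigger. A \emph{supporter} of an unplaced vertex $x$ is a good neighbor of level at least $\ell(x)$. An unplaced vertex is \emph{ready} if it has a supporter. Each round has one \emph{pivot}, and the parent of every non-pivot will be its earliest supporter. The first round places an arbitrary pivot $r$ and nothing else. Each later round runs as follows.

\begin{enumerate}[(R1)]
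\item Among the edges $pu$ with $p$ good and $u$ unplaced, choose one maximizing $\ell(pu)$ and, subject to that, $\ell(u)$. If there is none, choose any edge $pu$ with $p$ placed and $u$ unplaced. The pivot is $u$, and $\pa(u)=p$. Let $B_d$ be the set of neighbors of $u$ of level $d$ that are ready at this moment.
\item If $|B_d|<d/12$ for every $d$, place $u$ as a seed and end the round.
\item Otherwise fix $d$ with $|B_d|\ge d/12$, and let $y$ have least degree in $B_d$. Place $y$ as a trigger. Then place $u$ as a follower with helper $y$. Then place all other vertices of $\bigcup_{d'}B_{d'}$ as followers with helper $u$.
\item As long as some unplaced $x$ has a neighbor $h$ placed in this round, and at least $\ell(x)/12$ supporters placed before $h$, place $x$ as a follower with helper $h$.
\end{enumerate}

The result is a schedule. We record two consequences of the rules. First,
\begin{equation}\label{eq:top}
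\text{no vertex placed in a round has a higher level than its pivot.}
\end{equation}
Indeed, the first such vertex would have a supporter from an earlier round, and the edge between them would contradict (R1). Second, the trigger in (R3) has $\deg y\le12\sum_{v\in B_d}\deg v/\ell(v)$, and all of $B_d$ is placed in that round. By \eqref{eq:levels},
\begin{equation}\label{eq:triggers}
\sum_{y\in J}\deg y\le192n.
\end{equation}

\begin{lemma}\label{lem:path}
If an edge $e$ has two good ends, then the path joining them in $T$ consists of good vertices of level at least $\ell(e)$.
\end{lemma}

\begin{proof}
Fix $d$. Let $T_d$ be the forest that $T$ induces on the currently good vertices of $V_d$. We claim that at all times:
\begin{enumerate}[(i)]
\item vertices of $T_d$ that are adjacent in $G$ lie in the same component of $T_d$;
\item all vertices of $T_d$ with an unplaced neighbor in $V_d$ lie in a single component of $T_d$.
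\end{enumerate}
Only the placement of a good vertex $v\in V_d$ needs to be checked. Suppose that $\pa(v)$ belongs to $T_d$. Then it lies in the component described in (ii), as does every neighbor of $v$ in $T_d$. The vertex $v$ joins this component, so both properties persist.

Otherwise $v$ is a pivot. By (R1), no edge of level at least $d$ joined a good vertex to an unplaced one at the start of its round, and no good vertex has been placed since. Thus $v$ has no neighbor in $T_d$, and it is the only vertex to which (ii) can now apply. This proves the claim, and the lemma follows from (i) with $d=\ell(e)$.
\end{proof}

\begin{lemma}\label{lem:pivots}
The number $t_d$ of pivots of level at least $d$ is at most $776n/d$.
\end{lemma}

\begin{proof}
This is trivial for $d=1$, so let $d\ge8$. Suppose that a pivot $u$ of level $d$ has an unplaced neighbor $v$ of higher level when it is chosen. By \eqref{eq:top}, $v$ is still unplaced after the round, and still no edge of level above $d$ joins a good vertex to an unplaced one. The edge $uv$ and rule (R1) then force the next pivot to have level above $d$. So there are at most $t_{8d}$ such pivots.

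Let $P$ be the set of the other pivots of level $d$, so that $|P|\ge t_d-2t_{8d}$. There are at least $d|P|$ pairs $(u,v)$ with $u\in P$ and $v\in V_d$ adjacent to $u$. We count them according to the state of $v$ when $u$ is chosen. If $v$ is unplaced, it has level exactly $d$.

\begin{itemize}
\item \emph{$v$ is a trigger.} There are at most $192n$ such pairs, by \eqref{eq:triggers}.
\item \emph{$v$ is a follower.} Fix $u$ and let $h$ be the latest such $v$. Since (R4) did not place $u$ in the round of $h$, fewer than $d/12$ supporters of $u$ precede $h$. This gives at most $(d/12+1)t_d$ pairs.
\item \emph{$v$ is a seed or $r$.} In at most $t_d$ pairs, $v$ is the earliest supporter of $u$. In the others, $v$ is a seed of level at least $d$, and $u$ belonged to $B_d$ in the round of $v$. By (R2), the total is at most $(d/12+1)t_d$.
\item \emph{$v$ is unplaced and not ready.} Placing $u$ makes $v$ ready, so each $v$ occurs at most once. This gives at most $n$ pairs.
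\item \emph{$v$ is ready.} Then $v\in B_d$. Rounds that use (R3) place $v$, so they contribute at most $n$ pairs in all. Rounds that end at (R2) contribute at most $(d/12)t_d$.
\end{itemize}

Adding up, and using $d\ge8$,
\[d(t_d-2t_{8d})\le194n+(d/4+2)t_d\le194n+(d/2)t_d.\]
Hence $t_d\le4t_{8d}+388n/d$. Since $t_d=0$ for $d\ge n$, downward induction completes the proof.
\end{proof}

\begin{lemma}\label{lem:depth}
A path in $T$ that starts at $r$ contains at most $788n/d$ followers of level $d$.
\end{lemma}

\begin{proof}
A follower placed in (R3) has its parent in an earlier round, so the path contains at most one such vertex from each round. By \eqref{eq:top}, at most $t_d\le776n/d$ of them have level $d$. A follower of level $d$ placed in (R4) is preceded by at least $d/12$ supporters, the earliest being its parent. It therefore comes at least $d/12$ positions after its parent. Positions increase along the path, so there are at most $12n/d$ such vertices.
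\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: Part 1]
Apply Proposition \ref{prop:schedule} to this schedule and the level function $\ell$. We bound $\sum_k\nu_k$ edge by edge. By \eqref{eq:triggers}, at most $193n$ edges carry a positive entry or meet a trigger, and together they contribute at most $193n^2$.

Let $e$ be any other edge, let $d$ be its level, and let $\pi$ be the path joining its ends in $T$. If $e$ is a nodal edge of $\psi_v$, then $\psi_v$ changes sign on $e$, and so $C_v$ contains a vertex of $\pi$. By Lemma \ref{lem:path}, $\pi$ lies in $V_d\setminus J$. Hence $v$ is either a seed of level at least $d$ or a follower on $\pi$.

Seeds are pivots, so the first case allows at most $776n/d$ choices of $v$. The path $\pi$ is covered by two paths starting at $r$. Summing Lemma \ref{lem:depth} over the levels $d,8d,\dots$, the second case allows at most $2\cdot\frac87\cdot788n/d\le1802n/d$ choices. By \eqref{eq:levels},
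\[\sum_{k=1}^n\nu_k\le193n^2+2578n\sum_{e\in E}\frac1{\ell(e)}\le20817n^2.\]
This proves \eqref{eq:linear}, and with it $\mu(G)\le C\Phi(n,\beta)$ for $\beta\ge n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: tree-based constructions for $\beta\le n$}\label{sub:tree}

\begin{proposition}\label{prop:tree}
For every spanning tree $T$ of $G$,
\[n\,\mu(G)\le4\beta^2+\sum_{uv\in E\setminus E(T)}d_T(u,v).\]
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_{n-1}$ be any ordering of $E(T)$. There is an admissible pair supported on $T$, negative on its edges, whose $k$th eigenvector changes sign on exactly $f_1,\dots,f_{k-1}$ among the edges of $T$. To see this, remove a leaf with edge $f_j$, apply induction to the remaining ordering, and restore the leaf by Lemma \ref{lem:one} with index $j$. Now use Remark \ref{rem:fill}. For the resulting matrix, $\sigma_k$ is the number of edges outside $T$ whose tree path contains an odd number of $f_1,\dots,f_{k-1}$.

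We may assume $\beta\ge1$. Consider the smallest subtree containing the ends of the $\beta$ edges outside $T$. These ends and the branch points of the subtree cut it into fewer than $4\beta$ paths. Treat each of these paths as a group of edges, and the rest of $E(T)$ as one more group. Two edges in one group lie on the same tree paths. Pair off the edges within each group, list the pairs consecutively, and put the at most $4\beta$ unpaired edges last.

If $f_1,\dots,f_{k-1}$ consists of complete pairs, then $\sigma_k=0$. If $f_{k-1}$ is the first edge of a pair, then $\sigma_k$ is the number of tree paths through $f_{k-1}$, and these terms add up to at most the total length of the tree paths. At most $4\beta$ indices remain, each with $\sigma_k\le\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: Part 2]
For $\beta=0$ we have $\mu(G)=0$, so let $1\le\beta\le n$. Repeatedly deleting leaves turns $G$ into a graph $H$ of minimum degree at least two and first Betti number $\beta$. Its edges split into at most $3\beta$ paths, possibly closed, whose interior vertices have degree two in $H$. Cut each such path, of length $l$, into $\min\{l,3+\lceil l\beta/n\rceil\}$ nearly equal pieces. Every piece has length at most $2n/\beta$. Replacing each piece by an edge gives a simple connected graph $H'$ with at most $12\beta+|E|\beta/n\le14\beta$ edges.

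By Theorem \ref{thm:stretch}, $H'$ has a spanning tree whose fundamental cycles have total length $O(\beta\log(1+\beta))$. For each edge of $H'$ outside this tree, delete one edge of the corresponding piece from $G$. What remains is a spanning tree of $G$ whose fundamental cycles have total length $O(n\log(1+\beta))$. Proposition \ref{prop:tree} gives $\mu(G)\le4\beta^2/n+O(\log(1+\beta))$.
\end{proof}

\section{Graphs That Force a Large Average Nodal Count}\label{sec:lower}

\subsection{Proof of Theorem \ref{thm:lower}: cuts and spanning trees}
We compare an eigenvector near the bottom of the spectrum with one near the top.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $j<k$, and put $X=\{v:\varphi_j(v)\varphi_k(v)<0\}$. Then $N_j\triangle N_k=\delta(X)$. By Lemma \ref{lem:courant}, $N_k$ contains a forest with $k-1$ edges. Extend it to a spanning tree $T$. Then $|N_k\triangle E(T)|\le\sigma_k+n-k$, and so
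\[\tau(G)\le|N_j|+|N_k\triangle E(T)|\le(j-1+\sigma_j)+(\sigma_k+n-k).\]
Take $k=n+1-j$ and sum over $1\le j\le\lceil\tau(G)/2\rceil$. These pairs of indices are disjoint, because the empty cut shows that $\tau(G)\le n-1$. As all surpluses are non-negative,
\[\sum_{k=1}^n\sigma_k\ge\sum_{j=1}^{\lceil\tau(G)/2\rceil}\big(\tau(G)-2(j-1)\big)\ge\frac{\tau(G)^2}4.\]
Together with \eqref{eq:AU}, this is the lower bound. Applying it to $-A$ gives the upper bound.

Now let $G=G(n,p)$, which is connected with probability tending to one. The upper bound on $\mu(G)$ follows from \eqref{eq:linear}. For $p\ge1/2$, the lower bound follows from \eqref{eq:AU}. For $p\le1/2$, it suffices to show that $\tau(G)\ge0.45n$. We need only consider sets $X$ of size $s\le n/2$. Put $\eta=10^{-4}$.

If $s>\eta n$, then $|\delta(X)|$ is binomial with mean at least $\eta n\log n$. By Chernoff's inequality and a union bound, with probability tending to one all these cuts have at least $2n$ edges. They are then at distance at least $n$ from every spanning tree.

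If $s\le\eta n$, let $z_i$ be the number of vertices outside $X$ with exactly $i$ neighbors in $X$. The variable $z_1$ is binomial with success probability $sp(1-p)^{s-1}\le1/2$. By Hoeffding's inequality, $z_1>0.54n$ has probability at most $e^{-0.0032n}$. There are at most $(e/\eta)^{\eta n}\le e^{0.0011n}$ such sets, so with probability tending to one $z_1\le0.54n$ for all of them. Counting at the vertices outside $X$ gives $|\delta(X)|\ge2(n-s-z_0)-z_1$. A forest inside $\delta(X)$ has at most $n-z_0$ edges. Hence every spanning tree $T$ satisfies
\[|\delta(X)\triangle E(T)|\ge|\delta(X)|+(n-1)-2(n-z_0)\ge n-2s-z_1-1,\]
which is at least $0.45n$ for large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: optimality for all $n$ and $\beta$}
The quadratic term of $\Phi$ will come from Theorem \ref{thm:lower}. For the logarithmic term we need an auxiliary estimate, obtained by running the trace argument of \cite{AU} with powers of $A_\theta$.

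\begin{lemma}\label{lem:girth}
If $\beta\ge1$ and the shortest cycle of $G$ has length $\gamma$, then $n\,\mu(G)\ge\beta\gamma/3$.
\end{lemma}

\begin{proof}
Let $A$ satisfy (NCC). A closed walk of length less than $\gamma$ crosses each edge equally often in both directions. So $\operatorname{tr}A_\theta^{\,i+1}$ does not depend on $\theta$ for $0\le i\le\gamma-2$. Taking Hessians and using Theorem \ref{thm:mag}, we get $\sum_k\lambda_k^iH_k=0$ for these $i$.

Let $q=\lfloor\gamma/2\rfloor\ge\gamma/3$, and suppose that $\sum_k\sigma_k<q\beta$. By counting dimensions, there is a non-zero polynomial $f:\R\to\R^\beta$ of degree less than $q$ such that each $f(\lambda_k)$ is orthogonal to the negative eigenspaces of $H_k$. Since $q\le n$, some $f(\lambda_k)$ is non-zero, and thus $\sum_k\langle f(\lambda_k),H_kf(\lambda_k)\rangle>0$. But $2q-2\le\gamma-2$, so expanding $f$ shows that this sum is zero.
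\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: Part 3]
We may assume $\beta\ge1$. It is enough to match each of the two terms of $\Phi$ by some graph.

\emph{The quadratic term.} Put $b=\min\{n,\beta\}$. If $b\le100$ or $\beta\ge n^2/20$, then \eqref{eq:AU} gives $\mu(G)\ge b^2/(100n)$ for every $G$. Otherwise let $q=\lfloor b/12\rfloor$. Since
\[n-3q-1\le n-1+\beta-6q\le\binom{n-3q}2,\]
there is a simple connected graph with $n-3q$ vertices and $n-1+\beta-6q$ edges. Mark three of its vertices. For each pair of marked vertices, add $q$ new vertices adjacent to exactly that pair. The resulting graph $G$ has $n$ vertices and first Betti number $\beta$.

Every cut leaves two marked vertices on the same side. Each of their $q$ new common neighbors meets zero or two edges of the cut. In a spanning tree, all but at most one of these neighbors meet exactly one edge. Hence $\tau(G)\ge q-1\ge b/16$, and Theorem \ref{thm:lower} gives $\mu(G)\ge b^2/(1024n)$.

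\emph{The logarithmic term.} If $\beta>n/5$, this term is bounded by a constant multiple of the quadratic one. So let $\beta\le n/5$. We first build a graph with $4\beta$ vertices, $5\beta-1$ edges and no cycle shorter than $\log_2(1+\beta)$, by the usual greedy method (compare \cite{ES}). For $\beta=1$ take a $4$-cycle. For $\beta\ge2$, let $\rho\ge1$ be the largest integer with $3\cdot2^\rho\le2\beta+2$. Start with a path on $4\beta$ vertices and add $\beta$ chords, each joining two vertices that meet no earlier chord and are at distance more than $\rho$. This is possible because at least $2\beta+2$ vertices are always available, while degrees are at most three, so a ball of radius $\rho$ has fewer than $3\cdot2^\rho$ vertices. Every cycle has length at least $\rho+2\ge\log_2(1+\beta)$.

Replace each edge by a path of length $\lfloor n/(5\beta)\rfloor\ge n/(10\beta)$, and attach a pendant path to reach $n$ vertices. Lemma \ref{lem:girth} gives $\mu(G)\ge\frac1{30}\log_2(1+\beta)$.
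\end{proof}

\subsection{Matrices with off-diagonal entries of one sign}
The matrices that prove \eqref{eq:linear} are positive on at most $n$ edges. These entries cannot be avoided in general.

\begin{example}[one sign can force average nodal count of order at least $n^{3/2}$]\label{ex:signs}
Let $q$ be even, $m=q^2$ and $n=2m$. Join a clique on $m$ vertices to $m$ outer vertices by a $q$-regular bipartite graph. Suppose that $A$ satisfies (NCC) and is negative on every edge. Then each $N_k$ is a cut $\delta(X)$, and we may choose $X$ to contain $s\le m/2$ vertices of the clique.

Let $k>3m/2$. By Lemma \ref{lem:courant}, at least $m/2$ outer vertices meet $N_k$. If $s\ge q/4$, the clique alone contains at least $qm/8$ nodal edges. If $s<q/4$, fewer than $m/4$ outer vertices have a neighbor in $X$. At least $m/4$ outer vertices then meet $N_k$ without having such a neighbor, so they lie in $X$ and all $q$ of their edges are nodal. In both cases $\nu_k\ge qm/8$. This holds for a quarter of the indices, so the average nodal count is at least $(n/2)^{3/2}/32$.
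\end{example}

\end{document}
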